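# Deeply virtual Compton scattering on the pion beyond one-pion exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze $ep\to e\gamma\pi^+n$ without the one-pion exchange approximation, on which existing proposals to measure deeply virtual Compton scattering on the pion are based. Current conservation gives a model-independent bound on the Bethe-Heitler term. The approximation exceeds this bound by an unbounded factor when the skewness and the momentum transfer to the pion become small, even at low pion virtuality. For the simplest conserved current we obtain the corrections to the rate and to the beam spin and charge differences in closed form. We then show that, given the standard analytic structure of the amplitude, the Compton form factor of the on-shell pion follows from an explicit azimuthal moment. This moment cancels nucleon resonances up to any chosen spin, the nucleon poles and narrow $\rho$ exchange exactly, and it suppresses the remainder exponentially. We determine its statistical cost and show that it is minimal for uniform errors.

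## 1 Introduction

Generalized parton distributions (GPDs) describe how quarks and gluons are distributed in momentum and position inside a hadron. For the pion they are of particular interest because of its role in chiral symmetry breaking. Since there is no pion target, one has to scatter on the pion cloud of a nucleon [1].

Amrath, Diehl and Lansberg [2] proposed to study deeply virtual Compton scattering (DVCS) on the pion in $ep\to e\gamma\pi^+n$. They wrote the cross section as a pion flux times the known cross section for $e\pi\to e\gamma\pi$ [3], and found sizeable asymmetries at Jefferson Lab. They could not quantify the corrections to this one-pion exchange (OPE) approximation, and noted that their events fall in the $\pi n$ resonance region. Later work added next-to-leading order corrections and collider kinematics [4], off-shell pion GPDs [5] and timelike Compton scattering [6]. All these studies keep the OPE mechanism, and an unambiguous signature for it is left as an open question in [6]. The same final state has been studied for soft pions [7,8] and for resonance excitation [9], but not with the aim of isolating the pion amplitude.

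Here we remove the OPE assumption. We first show that it fails in part of the region where it has been used. We then construct observables that give the on-shell pion amplitude without it.

Several ingredients are known. The Bethe-Heitler term was related to pion electroproduction in [7], and it is familiar that pion exchange needs a nucleon pole to be gauge invariant [10]. Extrapolation to the pion pole goes back to Chew and Low and to Frazer [11], the use of high partial waves to [12], and optimized analytic extrapolation to [13]. To our knowledge, the bound (14), the correction factors (19) and (20), and the projections (27) and (30) are new.

Section 2 sets up the kinematics. In Sect. 3 we give the general cross section and compare it with OPE. The projection on the pion pole is derived in Sect. 4. Section 5 contains numerical examples and Sect. 6 a summary.

## 2 Kinematics

We consider
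$$e(l)+p(p)\to e(l')+\gamma(q')+\pi^+(p_\pi')+n(p')$$
to lowest order in $\alpha=e^2/4\pi$, with nucleon mass $M$, pion mass $m$ and massless leptons. We write $q=l-l'$, $p_\pi=p-p'$, $\Delta=q-q'$ and
$$Q^2=-q^2,\quad y=\frac{p\cdot q}{p\cdot l},\quad t=p_\pi^2,\quad u=(p-p_\pi')^2,\quad t_\pi=\Delta^2=-\tau .$$
The three pole denominators are
$$D_t=m^2-t,\qquad D_s=M_{\pi n}^2-M^2,\qquad D_u=M^2-u=D_s+\tau-D_t. \tag{1}$$
We define momentum fractions with respect to the real photon,
$$x_B=-\frac{\Delta\cdot q'}{p\cdot q'},\qquad x_\pi=\frac{p_\pi\cdot q'}{p\cdot q'},\qquad x=\frac{x_B}{x_\pi},\qquad \xi=\frac{x}{2-x}.$$
In the Bjorken limit these agree with the variables of [2], where $x$ is called $x_B^\pi$.

In the proton rest frame we take the 3-axis along $\mathbf q'$ and the 1-axis along the transverse vector $\boldsymbol\Delta_T$. For a four-vector $v$ let $\beta_v=v\cdot q'/\Delta\cdot q'$. Its part orthogonal to both $q$ and $q'$ is $\mathbf v_\perp=\mathbf v_T-\beta_v\boldsymbol\Delta_T$, as in [14], and
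$$v\cdot v'=\beta_v\,v'\!\cdot\Delta+\beta_{v'}\,v\cdot\Delta+\tau\beta_v\beta_{v'}-\mathbf v_\perp\cdot\mathbf v'_\perp . \tag{2}$$
We need the vectors
$$\mathbf n=-\mathbf p_T',\qquad \mathbf d=\mathbf p_\perp=\boldsymbol\Delta_T/x_B,\qquad \boldsymbol\kappa=\mathbf p_{\pi\perp}=\mathbf p'_{\pi\perp}=\mathbf n+x_\pi\mathbf d ,$$
with lengths $n,d,\kappa$ and $n^2=(1-x_\pi)|t|-x_\pi^2M^2$. We apply (2) to $p^2$, $p_\pi^2$ and $p\cdot p_\pi=t/2$, using $2p\cdot\Delta=D_s+\tau$ and $2p_\pi\cdot\Delta=D_t+\tau$. This gives the exact relations
$$x_B^2d^2=\tau-x_B(D_s+\tau)-x_B^2M^2, \tag{3}$$
$$x^2\kappa^2=(1-x)(\tau-\tau_0),\qquad \tau_0=x|t|+\frac{xm^2}{1-x}, \tag{4}$$
$$x_\pi D_s=A+B\cos\psi,\qquad A=D_t+(1-x_\pi)\tau-x(2-x_\pi)|t|,\qquad B=2xn\kappa , \tag{5}$$
where $\psi$ is the angle between $\mathbf n$ and $\boldsymbol\kappa$.

A second parameterization is used in Sect. 4. The pion carries the fraction $z=(x_\pi-x_B)/(1-x_B)$ of the light-cone momentum of the $\pi n$ system. Its relative transverse momentum $\mathbf k=k(\cos\chi,\sin\chi)$ satisfies
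$$M_{\pi n}^2=\frac{k^2+m^2}{z}+\frac{k^2+M^2}{1-z},\qquad \mathbf n=\mathbf k-\mathbf a,\qquad \boldsymbol\kappa=\mathbf k+z\mathbf d,$$
with $\mathbf a=(1-z)\boldsymbol\Delta_T$. Changing $\chi$ rotates the $\pi n$ pair about the photon direction in the rest frame of the pair. This leaves $Q^2$, $\xi$, $t_\pi$, $x_\pi$ and $M_{\pi n}$ fixed but changes $t$. For $ka\neq0$,
$$D_t=b\,(\cosh\eta-\cos\chi),\qquad b=\frac{2ka}{1-x_\pi},\qquad \cosh\eta=\frac{k^2+a^2+x_\pi^2M^2+(1-x_\pi)m^2}{2ka}. \tag{6}$$

## 3 The cross section

### 3.1 Compton scattering with a pion-neutron final state

Hadronic amplitudes are $2\times2$ matrices in the neutron and proton spins, and we write $\|X\|^2=\frac12\operatorname{tr}X^\dagger X$. Let $J^\mu$ be the $p\to\pi^+n$ matrix element of the electromagnetic current, and $J_h=J_\perp^1+ihJ_\perp^2$ for $h=\pm1$. Let $T_h$ be the amplitude for $\gamma^*p\to\gamma\pi^+n$ with both photons of helicity $h$, in a frame where they are collinear. Factors of $e$ are removed from both.

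We keep each term of the cross section at its leading power in $1/Q$. We omit gluon helicity flip, which enters the interference term only through its third harmonic.

Let $e_\ell=\pm1$ and $P_\ell=\pm1$ be the beam charge and helicity. Set $f_h=1$ for $h=P_\ell$ and $f_h=1-y$ otherwise. In the Compton graph the lepton current has modulus $\sqrt2\,Qf_h/y$. In the Bethe-Heitler graphs, longitudinal polarization of the exchanged photon is suppressed by $\sqrt\tau/Q$. Its transverse polarizations couple to $J_h/\sqrt2$ and undergo real Compton scattering on the lepton, which conserves helicity and has modulus $2f_h/\sqrt{1-y}$.

These leptonic factors do not depend on the target, so their relative phase is that of the spin-zero case [2,3]. For a proton density matrix $\varrho$ we thus have
$$\sum|\mathcal M|^2=2e^6\sum_hf_h^2\operatorname{tr}\big(\varrho\,\mathcal A_h^\dagger\mathcal A_h\big),\qquad \mathcal A_h=\frac{T_h}{yQ}+e_\ell\,\frac{e^{ih\phi}J_h}{\sqrt{1-y}\;t_\pi}. \tag{7}$$
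Here $\phi$ is the azimuth of the real photon in the $\gamma^*p$ c.m., in the Trento convention. Its azimuth in the $\gamma^*\pi$ c.m. is $\phi_\pi=\phi+\arg\boldsymbol\kappa$.

For an unpolarized target, the $\cos\phi_\pi$ and $P_\ell\sin\phi_\pi$ parts of the interference term are
$$\frac{8e^6e_\ell}{y\sqrt{1-y}\,Qt_\pi}\Big[\big(1-y+\tfrac12y^2\big)\cos\phi_\pi\operatorname{Re}I+P_\ell\,y\big(1-\tfrac12y\big)\sin\phi_\pi\operatorname{Im}I\Big], \tag{8}$$
where
$$I=\tfrac14\sum_he^{ih(\phi_\pi-\phi)}\operatorname{tr}J_h^\dagger T_h .$$

The OPE approximation consists in setting
$$T_h=g_t\,\mathcal H_\pi\frac{\Gamma}{D_t},\qquad J^\mu=g_tF_\pi\,(2p_\pi'-\Delta)^\mu\frac{\Gamma}{D_t},\qquad \Gamma=\bar u(p')\gamma_5u(p). \tag{9}$$
Here $\mathcal H_\pi$ and $F_\pi$ are the Compton and electromagnetic form factors of the pion. The factor $g_t=\sqrt2\,gF(t)$ contains the $\pi NN$ coupling $g$ and a vertex factor with $F(m^2)=1$. With $\Gamma^\dagger\Gamma=-t$ and (4), Eqs. (7) to (9) reproduce all three terms of the cross section in [2].

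We denote by $R_{\rm BH}$, $R_{\rm VCS}$ and $R_{\rm INT}$ the ratios of $\|\mathbf J_\perp\|^2$, $\frac12\sum_h\|T_h\|^2$ and $I$ to their OPE values.

### 3.2 Failure of the one-pion exchange approximation

The current $J^\mu$ also describes $\gamma^*p\to\pi^+n$ at photon virtuality $\tau$ and c.m. energy $M_{\pi n}$. The longitudinal polarization vector of that reaction is
$$\varepsilon_L=2\sqrt{\frac\tau\lambda}\,\Big(p+\frac{p\cdot\Delta}{\tau}\Delta\Big),\qquad\lambda=(D_s+\tau)^2+4M^2\tau .$$
Define $\varepsilon_{1,2}$ by $\varepsilon_i\cdot v=-v_\perp^i$. The vector $\varepsilon_2$ is orthogonal to $p$ and $\Delta$, so it is one transverse polarization. Let $\varepsilon_T$ be the other. Since $\varepsilon_1\cdot\Delta=0$ and $\varepsilon_1\cdot p=-d$,
$$\varepsilon_1=\varepsilon_T\cosh\omega-\varepsilon_L\sinh\omega,\qquad\sinh^2\omega=4\tau d^2/\lambda . \tag{10}$$
With Hand's flux convention, the electroproduction cross sections satisfy
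$$\Sigma\equiv2\frac{d\sigma_T}{dt}+\frac{d\sigma_L}{dt}=\frac{\alpha}{4D_s\sqrt\lambda}\Big(\|\varepsilon_T\cdot J\|^2+\|\varepsilon_2\cdot J\|^2+\|\varepsilon_L\cdot J\|^2\Big). \tag{11}$$

By (10) and the Cauchy-Schwarz inequality, $\|\mathbf J_\perp\|^2$ is at most $\cosh2\omega$ times the bracket in (11). Put $Y=x_B(D_s+\tau)$. Equation (3) implies $0\le Y\le\tau$ and
$$x_B^2\lambda\cosh2\omega=8\tau^2-Y(8\tau-Y)-4x_B^2M^2\tau\le8\tau^2 . \tag{12}$$
Using $D_s\le\sqrt\lambda$ we obtain
$$\frac{\|\mathbf J_\perp\|^2}{t_\pi^2}\le\frac{32\,\Sigma}{\alpha\,x_B^2}. \tag{13}$$
The OPE value of $\|\mathbf J_\perp\|^2$ is $4g_t^2F_\pi^2\kappa^2|t|/D_t^2$. Therefore
$$\boxed{\;R_{\rm BH}\le\frac{8D_t^2\,\Sigma}{\alpha\,g_t^2F_\pi^2\,x_\pi^2|t|}\;\frac{\tau^2}{(1-x)(\tau-\tau_0)},\qquad|R_{\rm INT}|^2\le R_{\rm BH}R_{\rm VCS}\;} \tag{14}$$
The second relation is the Cauchy-Schwarz inequality for $I$, which OPE saturates.

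Current conservation gives $\varepsilon_L\cdot J=2\sqrt{\tau/\lambda}\;p\cdot J$. Hence $\Sigma$ stays finite for $\tau\to0$, where it becomes twice the photoproduction cross section. Now fix $x_\pi$ and $t$ and let $x\to0$, so that $\tau_0\to0$. By (5), $M_{\pi n}$ remains bounded for $\tau\le\tau_{\max}$, and so does $\Sigma$. Three conclusions follow.

1. For $\tau\ge2\tau_0$ one has $R_{\rm BH}\le\text{const}\times\tau$, uniformly in $x$ and $\psi$. OPE thus overestimates the Bethe-Heitler term by an unbounded factor.
2. The $\tau$ integral of (13) is $O(x^{-2})$, whereas OPE gives $x^{-2}\ln(1/x)$. The integrated Bethe-Heitler rate is also overestimated by an unbounded factor.
3. As long as the Compton cross section has the order of magnitude predicted by OPE, $|R_{\rm INT}|\le\text{const}\times\sqrt\tau$ in the same region.

This holds however small $|t|$ is. A cut $M_{\pi n}>2$ GeV does not exclude the region either, because $D_s\to D_t/x_\pi$ is large at small $x_\pi$. The result therefore concerns the collider study [4], which uses this cut with $10^{-3}<x<10^{-2}$.

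The physical reason is that the current in (9) has $\Delta\cdot J\ne0$. It lets a photon of long wavelength couple to the pion charge alone. In reality such a photon sees only the total charge, which cannot turn a proton into a $\pi n$ state.

It was suggested in [2] to test OPE by comparing $ep\to e\gamma\pi^+n$ with $en\to e\gamma\pi^-p$, where only the interference term should change sign. By charge symmetry this pattern holds for any isovector current and isoscalar Compton amplitude. The isovector current is conserved by itself and obeys a bound of the form (13). Passing the test therefore does not establish OPE.

### 3.3 Correction factors for a conserved current

To see where the suppression sets in, we keep $T_h$ from (9) and add the proton charge term to the current, as in [10]. With $\hat v=\gamma\cdot v$,
$$J^\mu=g_tF_\pi\,\bar u(p')\gamma_5\Big[\frac{(2p_\pi'-\Delta)^\mu}{D_t}-\frac{(\hat p+\hat\Delta+M)\gamma^\mu}{D_s}\Big]u(p). \tag{15}$$
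This current is conserved and has no new parameters. Unlike (14) it is a model, since it omits resonances and magnetic couplings. The Dirac equation gives
$$J_\perp^i=g_tF_\pi\,\bar u(p')\gamma_5\big[2E^i+\hat\Delta\hat\varepsilon_i/D_s\big]u(p),\qquad\mathbf E=\frac{\boldsymbol\kappa}{D_t}-\frac{\mathbf d}{D_s}. \tag{16}$$

The spin sums have the form $(O,O')=\frac12\operatorname{tr}[(\hat p'-M)O(\hat p+M)\bar O']$. With $2p'\cdot\Delta=D_s-D_t$ and $\mathbf p'_\perp=\mathbf d-\boldsymbol\kappa$ one finds
$$(1,1)=|t|,\qquad(\hat\Delta\hat\varepsilon_i,1)=\tau(d^i-\kappa^i)-D_sD_tE^i, \tag{17}$$
$$\sum_i(\hat\Delta\hat\varepsilon_i,\hat\Delta\hat\varepsilon_i)=4\tau\,\mathbf d\cdot(\mathbf d-\boldsymbol\kappa)+2D_sD_u-2m^2\tau . \tag{18}$$
Inserting these and using $|t|=D_t-m^2$, we obtain
$$R_{\rm BH}=\frac{D_t^2}{|t|\kappa^2}\Big[\frac{\tau\,\boldsymbol\kappa\cdot(\mathbf d-\boldsymbol\kappa)}{D_sD_t}+\frac{D_u}{2D_s}-m^2\Big(\mathbf E^2+\frac{\tau}{2D_s^2}\Big)\Big], \tag{19}$$
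$$R_{\rm INT}=\frac{D_t}{2|t|\kappa^2}\,\boldsymbol\kappa\cdot\Big[(|t|-m^2)\,\mathbf E+\frac{\tau(\mathbf d-\boldsymbol\kappa)}{D_s}\Big]. \tag{20}$$
The real factor (20) multiplies both the beam spin and the beam charge difference of [2]. It is independent of the pion GPD and of the order in $\alpha_s$ to which $\mathcal H_\pi$ is calculated.

Phase space is flat in $\psi$. With $S=\sqrt{A^2-B^2}$ and $G=1+2xn^2/(A+S)$, Eq. (5) gives the averages
$$\Big\langle\frac1{D_s}\Big\rangle=\frac{x_\pi}{S},\quad\Big\langle\frac1{D_s^2}\Big\rangle=\frac{x_\pi^2A}{S^3},\quad\Big\langle\frac{\boldsymbol\kappa\cdot\mathbf d}{D_s}\Big\rangle=\frac{\kappa^2G}{S},\quad\Big\langle\frac{d^2}{D_s^2}\Big\rangle=\frac{(\kappa^2+n^2)A+B^2/x}{S^3}.$$
These determine $\langle R_{\rm BH}\rangle$, and they yield
$$\langle R_{\rm INT}\rangle=\frac{|t|-m^2}{2|t|}+\frac{D_t}{2|t|S}\Big[(\tau-|t|+m^2)\,G-x_\pi\tau\Big]. \tag{21}$$
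For $x\to0$ and $m\to0$ this becomes
$$\langle R_{\rm INT}\rangle=\frac12\left[1+\frac{(1-x_\pi)\tau-|t|}{\sqrt{[(1-x_\pi)\tau-|t|]^2+4x_\pi^2M^2\tau}}\right]. \tag{22}$$

This is a smoothed step function. The OPE interference term survives for $(1-x_\pi)|t_\pi|>|t|$, where the photon resolves the pion from the neutron, and is screened otherwise. The mechanism is the one behind the Chudakov effect and angular ordering in parton showers [15].

## 4 The Compton amplitude of the on-shell pion

The Compton amplitude itself contains nucleon GPDs, transition GPDs and off-shell effects, many of them unknown. We now eliminate them without modeling them.

### 4.1 Azimuthal harmonics

The interference term in (7) can be isolated by reversing the beam charge, or by subtracting the Bethe-Heitler term if $J^\mu$ is known. Its $e^{-i\phi}$ harmonic is proportional to
$$f_+^2\operatorname{tr}(\varrho J_+^\dagger T_+)+f_-^2\big[\operatorname{tr}(\varrho J_-^\dagger T_-)\big]^* .$$
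The two beam helicities separate the two traces, since $1-(1-y)^4\ne0$. Varying the target polarization then gives the full matrices $J_h^\dagger T_h$. If $J_h$ is taken from an amplitude analysis of pion electroproduction, $T_h$ is measurable wherever $\det J_h\neq0$. In Sect. 4.4 we dispense with this input.

We quantize the proton spin along the 3-axis. For the neutron we use the light-cone spinors $u(p')=(\hat p'+M)\hat q'u(p)/(2\sqrt{p\cdot q'\;p'\cdot q'})$, for which
$$\Gamma=\frac{\boldsymbol\sigma_T\cdot\mathbf n-x_\pi M\sigma_3}{\sqrt{1-x_\pi}}=\frac1{\sqrt{1-x_\pi}}\begin{pmatrix}-x_\pi M&ke^{-i\chi}-a\\ke^{i\chi}-a&x_\pi M\end{pmatrix}. \tag{23}$$
These spin states are unchanged by the light-cone boost to the $\pi n$ rest frame. Hence in the expansion
$$e^{i\sigma_3\chi/2}\,T_h(\chi)=\sum_{j=\pm\frac12,\pm\frac32,\dots}T_{h,j}\,e^{ij\chi}$$
the index $j$ is the angular momentum of the $\pi n$ system along the photon direction. We treat $j=\nu+\frac12$ with $\nu\ge0$. Negative $j$ works in the same way.

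We make one dynamical assumption, the usual one of pole extrapolation. As a function of $w=e^{i\chi}$, the amplitude is analytic in an annulus $r_c<|w|<1/r_c$, apart from simple poles with factorized residues at $t=m^2$ and $u=M^2$. The annulus extends to the nearer of the thresholds $t=4m^2$ and $u=(M+m)^2$.

By (6), a singularity at $t=t_*$ lies at $w=r_*^{\pm1}$, where
$$\tfrac12\big(r_*+r_*^{-1}\big)=\cosh\eta+(t_*-m^2)/b,\qquad|r_*|<1 .$$
The pion pole has $r_*=r=e^{-\eta}$. The neutron pole has $t_*=m^2-D_s-\tau$ and $r_*=r_u<0$. We restrict ourselves to kinematics with $r_c<r$, which only requires the $u$ threshold to be farther away than the pion pole.

The residue at the pion pole contains the helicity-conserving amplitude for $\gamma^*\pi\to\gamma\pi$ on shell. For a spinless target this depends only on $Q^2$, $\xi$ and $t_\pi$, none of which varies with $\chi$. Thus $T_h-\sqrt2g\mathcal H_\pi\Gamma/D_t$ has no pion pole, where $\mathcal H_\pi$ is the physical on-shell amplitude. Vertex form factors and off-shell corrections belong to this difference.

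From (23) and
$$\frac1{D_t}=\frac1{b\sinh\eta}\sum_{\nu=-\infty}^{\infty} r^{|\nu|}e^{i\nu\chi},$$
the harmonic $j=\nu+\frac12$ of $\Gamma/D_t$ is $\Pi\,r^\nu$, with
$$\Pi=\frac1{\sqrt{1-x_\pi}\;b\sinh\eta}\begin{pmatrix}-x_\pi M&kr-a\\k-ar&x_\pi Mr\end{pmatrix}. \tag{24}$$
For any $r_0$ with $r_c<r_0<r$, Cauchy's estimate then gives
$$T_{h,\nu+1/2}=\sqrt2\,g\,\mathcal H_\pi\,\Pi\,r^\nu+P_\nu+\sum_ic_i\,r_i^\nu+Z_\nu,\qquad\|Z_\nu\|\le c\,r_0^\nu . \tag{25}$$
We have divided the background into three parts.

- $P_\nu$ collects contributions with total $\pi n$ angular momentum at most $j_0$. It vanishes for $\nu\ge N=j_0+\frac12$. This covers the proton pole, all resonances of spin up to $j_0$ with any line shape and transition GPDs, and rescattering in those partial waves.
- The sum over $i$ contains the neutron pole and any other exchanges that one chooses to represent by poles, such as a narrow $\rho$. The $r_i$ are real, distinct and different from $r$, and the matrices $c_i$ are arbitrary. Polynomial numerators add finitely many harmonics, and $j_0$ is taken large enough for $P_\nu$ to include them.
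- $Z_\nu$ is the rest. The constant $c$ refers only to this part.

### 4.2 Projection on the pion pole

Define
$$\mathcal B(v)=v^N\prod_i\frac{v-r_i}{1-r_iv},\qquad K(v)=\frac{1-r^2}{1-rv}\,\frac{\mathcal B(v)}{\mathcal B(r)}=\sum_{\nu\ge N}K_\nu v^\nu . \tag{26}$$
These functions depend only on kinematics and particle masses. Since $K(r)=1$, $K(r_i)=0$ and $K_\nu=0$ for $\nu<N$, Eq. (25) gives
$$\sum_\nu K_\nu T_{h,\nu+1/2}=\sqrt2\,g\,\mathcal H_\pi\Pi+\sum_{\nu\ge N}K_\nu Z_\nu .$$
Multiplying by $\Pi^\dagger$ and taking the trace, we arrive at
$$\boxed{\;\mathcal H_\pi=\frac1{\sqrt2\,g\operatorname{tr}\Pi^\dagger\Pi}\int_0^{2\pi}\frac{d\chi}{2\pi}\,K(e^{-i\chi})\operatorname{tr}\Big[\Pi^\dagger e^{i(\sigma_3-1)\chi/2}\,T_h(\chi)\Big]+\mathcal E\;} \tag{27}$$

The error $\mathcal E$ is independent of $P_\nu$ and $c_i$, however large they are. Because $|\mathcal B|=1$ on the unit circle, Parseval's theorem gives
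$$\sum_\nu K_\nu^2=\frac{1-r^2}{\mathcal B(r)^2}. \tag{28}$$
The Cauchy-Schwarz inequality and $r_0<r$ then imply
$$|\mathcal E|\le\frac{c}{\sqrt2\,g\,\|\Pi\|}\Big(\frac{r_0}{r}\Big)^N\prod_i\Big|\frac{1-rr_i}{r-r_i}\Big| . \tag{29}$$
The moment in (27) is thus exact at finite $N$ if $Z_\nu=0$, and it converges exponentially in $N$ otherwise. It needs no cut on $t$ or $M_{\pi n}$. Its derivation holds to all orders in $\alpha_s$, and the $1/Q$ expansion enters only through the measurement of $T_h$ by (7).

Equation (25) also provides a signature of pion exchange of the kind sought in [6]. Up to the remainder, the matrix $\sum_\nu K_\nu T_{h,\nu+1/2}$ must be proportional to the known matrix $\Pi$. The coefficient must be independent of $h$, $N$, $x_\pi$ and $M_{\pi n}$.

### 4.3 Precision of the projection

Suppose that all matrix elements of the $T_{h,j}$ have independent Gaussian errors of equal size $\delta$, which corresponds to uniform precision in $\chi$. A fit that assumes a pure pion pole has $\mathcal B=1$. By (28), removing the backgrounds multiplies its error by exactly $1/|\mathcal B(r)|$.

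No linear estimator that is blind to the same backgrounds does better. Any such estimator has the form $\sum_\nu\operatorname{tr}(W_\nu T_{h,\nu+1/2})$, with variance proportional to $\sum_\nu\|W_\nu\|^2$. Independence of $P_\nu$ and $c_i$ forces $W(v)=\sum_\nu W_\nu v^\nu$ to vanish at the zeros of $\mathcal B$. Hence $W=\mathcal B\,\widetilde W$, where $\widetilde W$ is analytic in the unit disk and has the same coefficient norm as $W$. It follows that
$$\big|\operatorname{tr}W(r)\Pi\big|^2\le\frac{4\,\mathcal B(r)^2\,\|\Pi\|^2}{1-r^2}\sum_\nu\|W_\nu\|^2 .$$
The left side is fixed by requiring the estimator to return $\mathcal H_\pi$. Equality holds for $W\propto K\,\Pi^\dagger$, which is (27). The harmonics with $j<0$ give a second, independent estimate of the same variance.

If nothing is known about $Z_\nu$ beyond its bound, the total error is of order $(r_0/r)^N+\delta\,r^{-N}$. Choosing $r_0^N\approx\delta$ gives an error of order $\delta^\gamma$, with $\gamma=1-\ln r/\ln r_0$.

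No method, linear or not, can improve this exponent from the same information. To see this, start from $Z_\nu=0$ and shift $\mathcal H_\pi$ by a small constant times $(r_0/r)^N$. Its effect on the harmonics with $|j|<N$ can be cancelled by a remainder within the bound in (25), because $(r_0/r)^Nr^\nu\le r_0^\nu$ for $\nu<N$. The other harmonics change in norm by only a small multiple of $r_0^N\approx\delta$, so the two cases cannot be reliably distinguished.

### 4.4 Unpolarized target

Target polarization and knowledge of $J_h$ can both be avoided. Equation (8) also holds with $\phi_\pi$ replaced by $\phi$ and $I$ by $I_0=\frac14\sum_h\operatorname{tr}J_h^\dagger T_h$. The charge-odd cross section for a polarized beam therefore measures $I_0(\chi)$.

Let $J_h$ have the analytic structure assumed for $T_h$, and continue $J_h^\dagger$ as $J_h(1/\bar w)^\dagger$. The product of the two pion poles in $I_0$ is
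$$4g^2F_\pi\mathcal H_\pi\,(k\cos\chi+zd)\,\frac{-t}{D_t^2}.$$
Thus $D_tI_0$ has a simple pion pole with a known residue, and at most double poles at $w=r_i^{\pm1}$.

If the remainders vanish, both amplitudes multiplied by $e^{i\sigma_3\chi/2}$ grow at most like $|w|^{j_0}$. The polynomial part of $D_tI_0$ then has degree at most $2j_0+1$. Let $K_2$ be given by (26) with $N=2j_0+2$ and each factor of the product squared. The argument of Sect. 4.2 now gives
$$F_\pi\mathcal H_\pi=-\frac{b\sinh\eta}{4g^2m^2\,(k\cosh\eta+zd)}\int_0^{2\pi}\frac{d\chi}{2\pi}\,K_2(e^{-i\chi})\,D_t\,I_0(\chi). \tag{30}$$
With remainders present, the right side converges to the left like $(r_0/r)^N$ as $N$ is increased. The factor $1/m^2$ and the additional zeros make (30) much more demanding statistically than (27).

## 5 Numerical estimates

The numbers below are direct evaluations of our formulae with $M^2=0.882$, $m^2=0.0195$ and $m_\rho^2=0.60$, all in GeV². Setting I, with $x=0.35$ and $x_\pi=0.38$, lies in the Jefferson Lab region of [2]. Setting II, with $x\to0$ and $x_\pi=0.1$, represents a collider.

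**Table 1.** Ratios to the OPE results for the current (15), averaged over $\psi$. Momentum transfers are in GeV².

| setting | $-t$ | $-t_\pi$ | $\langle R_{\rm BH}\rangle$ | $\langle R_{\rm INT}\rangle$ |
|---|---|---|---|---|
| I | 0.26 | 0.15 | 0.90 | 0.08 |
| I | 0.26 | 0.25 | 0.84 | 0.29 |
| I | 0.26 | 0.50 | 0.94 | 0.57 |
| II | 0.30 | 0.02 | 0.055 | 0.009 |
| II | 0.30 | 0.10 | 0.31 | 0.064 |
| II | 0.30 | 0.50 | 1.63 | 0.81 |

In setting I the Bethe-Heitler rate changes by less than 20%, while the interference term drops by factors between about 2 and 12. A measured rate that agrees with OPE would therefore not validate an OPE analysis of the asymmetries. In setting II both terms are strongly reduced for $|t_\pi|<|t|$. The table shows the effect of one necessary correction and is not a complete prediction.

**Table 2.** Pole positions and the error factor $1/|\mathcal B(r)|$ for $M_{\pi n}^2=2.2$ GeV². Column (a) removes all partial waves with $j_0=3/2$. Column (b) also removes the neutron pole, and column (c) the $\rho$ pole as well.

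| setting | $-t_\pi$ | $r$ | $r_u$ | $r_\rho$ | $r_c$ | (a) | (b) | (c) |
|---|---|---|---|---|---|---|---|---|
| I | 0.60 | 0.42 | −0.27 | 0.22 | 0.38 | 5.6 | 9.1 | 40 |
| II | 0.15 | 0.60 | −0.10 | 0.14 | 0.43 | 2.8 | 4.2 | 8.5 |

The choice $j_0=3/2$ eliminates every established resonance below the $N(1675)$, including the $\Delta(1232)$. The cost is moderate at small $x_\pi$ and high in Jefferson Lab kinematics, where the guaranteed suppression $r_c/r$ per harmonic is also weak. Errors in $J_h$ and power corrections to (7) can be magnified by the same factors. Full coverage in $\chi$ is assumed, which reaches $|t|=1.3$ GeV² in setting I and $0.5$ GeV² in setting II. We have not estimated event rates or detector acceptance.

## 6 Summary

We have studied $ep\to e\gamma\pi^+n$ without assuming that it factorizes into a pion flux and a cross section on the pion. The bound (14) shows, independently of any hadronic model, that this factorization fails at small $\xi$ and small $|t_\pi|$, within the cuts usually taken to justify it. For the minimal conserved current, (19) to (22) replace the OPE formulae. They show that the interference signal is screened unless $(1-x_\pi)|t_\pi|\gtrsim|t|$, so existing projections for the asymmetries should be revisited.

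The pion amplitude nevertheless remains accessible. Rotating the $\pi n$ pair about the photon direction changes the pion virtuality while leaving both the arguments of $\mathcal H_\pi$ and the $\pi n$ mass fixed. Given analyticity up to the nearest thresholds, the moments (27) and (30) yield the on-shell Compton form factor, even in the resonance region, with no model for off-shell effects or transition GPDs. The cost of (27) is the factor $1/|\mathcal B(r)|$ in precision, which favors polarized protons and small $x_\pi$, as available at an electron-ion collider.
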